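\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[teor]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\haus{\mathcal{H}^1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[Crystalline evolutions in a chessboard medium]
{Crystalline evolutions in a chessboard medium:\\ a short proof of the effective motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Malusa and Novaga on the homogenized
crystalline motion of squares and rectangles under a chessboard forcing term.
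One differential inclusion in twelve unknowns produces the microscopic flow, and
one Gronwall estimate identifies its limit in all regimes, with an error of the
order of the period.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the limit, as $\eps\to0$, of planar sets whose boundary
moves with inner normal velocity
\begin{equation}\label{law}
v=\kappa+g_\eps .
\end{equation}
Here $\kappa$ is the crystalline curvature associated with the maximum norm, and
$g_\eps$ takes two values $\alpha<0<\beta$ on alternate cells of a chessboard of
period $\eps$. Formally, \eqref{law} is the gradient flow of
\[
\int_{\partial E}\bigl(|\nu_1|+|\nu_2|\bigr)\,d\haus+\int_E g_\eps .
\]

Without forcing, the crystalline flow of a polygon reduces to a system of ODEs
\cite{AT}, whereas a nonuniform forcing may break the edges \cite{GG}. General
well-posedness results are available for forcing terms which are Lipschitz in
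space \cite{CMNP,GP}, and they do not cover \eqref{law}. The influence of a
microstructure on the limit motion has been studied for lattice energies
\cite{BGN,BSc,BCY} and for a layered forcing term \cite{BMN}.

The chessboard was treated by Malusa and Novaga \cite{MN}, who described the
limit for squares and rectangles. Horizontal and vertical edges move with
velocity $\kappa+(\alpha+\beta)/2$, but motionless edges of slope $\pm1$ may
appear, so that a rectangle can turn into an octagon. Their proof, the only one
we know of, classifies the edges which do not break and sets up a procedure for
splitting the others. It then follows the polygon from one event to the next,
separately in each regime and mainly for initial data aligned with the cells.

\smallskip

We prove these results (Theorems \ref{t:square} and \ref{t:rect}) with no
classification of edges and no list of events. The proof rests on two
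observations.

The first is that, near each corner, it is enough to work with a fixed staircase
and one partially filled layer of cells on top of it. The state of that layer is
a single point, so the whole set has twelve moving coordinates. Breaking and
merging of edges become the release and the activation of order constraints
between these coordinates, and Filippov's existence theorem handles all of them
at once.

The second is that the staircase at a corner follows, up to $3\eps$, the
\emph{running minimum} of $a+b$, where $a$ and $b$ are the positions of the two
adjacent sides. The running minimum is a $1$-Lipschitz operation in the uniform
norm. Convergence therefore follows from Gronwall's lemma, for arbitrary
approximating rectangles and with an error $O(\eps)$. The different regimes
appear only at the end, when the limit equation is solved.

Several ingredients come from earlier work. The pinning of staircases, the use
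of Filippov solutions on the discontinuity lines, and the functions $U$ and $J$
of Section \ref{s:motion} are in \cite{MN}. Building a calibration by
integrating the velocity along an edge is the method of \cite{BMN,MN}.
Describing collisions by order constraints is familiar from sticky particle
systems \cite{BGSW}, and enforcing a constraint by a discontinuous penalty is a
standard device. No lemma of these papers is used.

\smallskip

The paper is organized as follows. Section \ref{s:sett} recalls the notion of
flow. In Section \ref{s:cal} we introduce the twelve coordinates and their
equations, and calibrate the resulting edges. In Section \ref{s:motion} we build
the flow of a rectangle, pass to the limit, and describe the effective motion of
squares and of rectangles.

\section{Setting of the problem}\label{s:sett}

\subsection*{Notation}

Points of the plane are written $\xi=(X,Y)$. We denote by $d_H$ the Hausdorff
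distance, and by $d^E$ the signed distance from $\partial E$ in the maximum
norm, negative inside $E$. The closed coordinate rectangle with horizontal side
$\ell_1$ and vertical side $\ell_2$ is $R(\ell_1,\ell_2)$, and
$S(\ell)=R(\ell,\ell)$. For a coordinate rectangle $R$, we let $R^\circ$ be the
square whose sides have slope $\pm1$ and pass through the vertices of $R$.
Rectangles appearing in the same evolution are concentric. We set
\[
h=\frac\eps2,\qquad c=-\frac{\alpha+\beta}2,\qquad \delta=\frac{\beta-\alpha}2,
\]
so that $\alpha=-c-\delta$, $\beta=-c+\delta$ and $|c|<\delta$. Throughout,
$\eps\le1/\delta$.

We place the origin at the centre of a cell where $g_\eps=\alpha$. The cells are
then $Q_{ij}=(ih,jh)+[-h/2,h/2]^2$, with $g_\eps=\alpha$ in $Q_{ij}$ if $i+j$ is
even and $g_\eps=\beta$ otherwise. In these coordinates the medium has all the
symmetries of the square. The numbers in $h(\Z+\frac12)$ are called \emph{grid
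values}, and the lines which bound the cells are the \emph{discontinuity lines}.
We put $G_\eps=[\alpha,\beta]$ on these lines and $G_\eps=\{g_\eps\}$ elsewhere.

\subsection*{The crystalline curvature}

We only need \emph{polyrectangles}, that is, compact sets bounded by a simple
polygon with horizontal and vertical edges. A \emph{Cahn--Hoffmann field} on
such a set is a Lipschitz map $n\colon\partial E\to[-1,1]^2$ with $n\cdot\nu=1$
on each edge, where $\nu$ is the outer normal. Its value at a vertex is
necessarily the sum of the two adjacent normals. The associated curvature is the
tangential divergence $\dive n$. The field is \emph{variational} if, on every
edge not contained in a discontinuity line, it minimizes
$\int|\dive n+g_\eps|^2\,d\haus$ among Cahn--Hoffmann fields. (This is the sign
dictated by \eqref{law} and used in \cite[Section 3]{MN}.)

The integral of $\dive n$ over an edge is fixed by the values at the vertices.
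By Jensen's inequality, a Cahn--Hoffmann field for which $\dive n+g_\eps$ is
constant on an edge is therefore the unique minimizer on that edge.

\subsection*{Forced crystalline flows}

We use the notion of solution of \cite[Definition 2.5]{MN}.

\begin{Definition}\label{d:flow}
A family of Lipschitz sets $E(t)$, $t\in[0,T)$, is a \emph{forced crystalline
flow} if there is an open neighbourhood $A$ of
$\bigcup_t\partial E(t)\times\{t\}$ in $\R^2\times[0,T)$ such that:
\begin{itemize}
\item[(i)] $d(\xi,t)=d^{E(t)}(\xi)$ is locally Lipschitz in $A$;
\item[(ii)] some field $n\in L^\infty(A;\R^2)$ with bounded divergence
restricts, for a.e.\ $t$, to a variational Cahn--Hoffmann field on
$\partial E(t)$;
\item[(iii)] for a.e.\ $t$, one has $\partial_td-\dive n\in G_\eps$ at
$\haus$-a.e.\ point of $\partial E(t)$.
\end{itemize}
\end{Definition}

Existence will come from the following classical result \cite[\S\S6--7]{Fi}.

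\begin{teor}[Filippov]\label{t:fil}
Let $\Omega\subset\R^N$ be open, let $\Sigma$ be a locally finite union of
hyperplanes, and let $V\colon\Omega\setminus\Sigma\to\R^N$ be bounded and
continuous. For $z\in\Omega$, let $F(z)$ be the convex hull of the limit values
of $V$ at $z$. Then every point of $\Omega$ is the initial value of a Lipschitz
curve $z\colon[0,\tau)\to\Omega$ such that $z'\in F(z)$ a.e., and either
$\tau=+\infty$ or $z(\tau^-)\in\partial\Omega$.
\end{teor}

We call such a curve a \emph{solution}. Suppose that an inequality $\le$ is
affine in the velocity and has continuous coefficients. If $V$ satisfies it in
an open set, then so does every solution while it stays in that set. We also use
two elementary facts about a Lipschitz function $f$ of time: $f'=0$ a.e.\ on
each level set of $f$; and if $f(0)\le0$ and $f'\le0$ a.e.\ on $\{f>0\}$, then
$f\le0$.

\section{Staircase configurations and their calibration}\label{s:cal}

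For $r\in\eps\Z$, consider the staircase half-plane
\[
H(r)=\bigcup\{Q_{ij}\colon (i+j)h\le r\}.
\]
Along its boundary there are $\alpha$-cells inside and $\beta$-cells outside.
The layer $H(r+\eps)\setminus H(r)$ meets every row and every column in a
$\beta$-cell followed by an $\alpha$-cell. Moreover
\begin{equation}\label{stair}
\{X+Y\le r\}\subset H(r)\subset\{X+Y\le r+h\}.
\end{equation}
In particular, $H(r-\eps)$ lies in the interior of $H(r)$. We write
$W(a,b)=\{X\le a,\ Y\le b\}$.

\begin{Definition}[Configurations]
The \emph{corner} with data $(a,b,x,y,r)$ is the set
\begin{equation}\label{corner}
C=\bigl(W(a,b)\cap H(r)\bigr)\cup\bigl(W(x,y)\cap H(r+\eps)\bigr)
\end{equation}
(see Figure \ref{fig}). A \emph{configuration} consists of four \emph{levels}
$r_\sigma\in\eps\Z$, indexed by $\sigma=(\sigma_1,\sigma_2)\in\{+,-\}^2$, and of
a vector $z\in\R^{12}$ with coordinates $a_\pm$, $b_\pm$, $x_\sigma$,
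$y_\sigma$. It describes the set $E=\bigcap_\sigma C_\sigma$, where $C_\sigma$
is the image under $(X,Y)\mapsto(\sigma_1X,\sigma_2Y)$ of the corner with data
$(a_{\sigma_1},b_{\sigma_2},x_\sigma,y_\sigma,r_\sigma)$.
\end{Definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\foreach \i in {0,2,4,6} \foreach \j in {0,2,4,6}
  {\fill[gray!22] (\i,\j) rectangle +(1,1);}
\foreach \i in {1,3,5} \foreach \j in {1,3,5}
  {\fill[gray!22] (\i,\j) rectangle +(1,1);}
\draw[ultra thick] (0,5.7)--(2,5.7)--(2,5)--(3,5)--(3,4.6)--(4.5,4.6)--(4.5,3)
  --(5,3)--(5,2)--(5.6,2)--(5.6,0);
\draw[thick,dashed] (3,4.6)--(3,4)--(4,4)--(4,3)--(4.5,3);
\draw[dotted] (2,5.7)--(5.6,5.7)--(5.6,2);
\fill (5.6,5.7) circle (0.09) node[above right] {\small$(a,b)$};
\fill (4.5,4.6) circle (0.11) node[above] {\small$(x,y)$};
\node at (1.8,2.5) {$C$};
\end{tikzpicture}
\caption{A corner. The $\alpha$-cells are shaded and the dashed line is part of
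$\partial H(r)$. The two edges meeting at $(x,y)$ are the tips.}\label{fig}
\end{figure}

All our formulas are written for one corner or for the top side, and are
understood to hold for the others by symmetry. At a corner we drop the index
$\sigma$. On the top side we write $b=b_+$, we denote by $x_\pm,y_\pm,r_\pm$ the
data of the corners $(\pm,+)$, and we set
\[
L=r_++r_--2b .
\]
In this section the levels are fixed. Let $\Omega\subset\R^{12}$ be the open set
where
\[
(x,y)\notin H(r)\ \text{ at each corner},\qquad L>12\eps\ \text{ on each side}.
\]
A point of $\Omega$ is \emph{admissible} if $x\le a$ and $y\le b$ at each
corner.

The top side has three moving parts. If the height $b$ is interior to the row
$j$, the \emph{central segment} is $[X_-,X_+]\times\{b\}$, where
$X_\pm=\pm(r_\pm-jh+h/2)$. It begins and ends with an $\alpha$-cell, and its
length $m$ is an odd multiple of $h$ with
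\[
L<m<L+2h .
\]
If the height $y_\pm$ is interior to the row $j$, the \emph{tip} at that height
is the upper end of the partially filled layer. It starts with a $\beta$-cell on
its inner side, and has length
\[
m_\pm=\min\{x_\pm-(r_\pm-jh+h/2),\,2h\}\in(0,2h].
\]

Let $p(s)=\dist(s,2h\Z)$. The integral of $g_\eps+c$ equals $-\delta h$ on the
central segment and $\delta p(m_\pm)$ on the tips. This suggests the equations
\begin{equation}\label{micro}
m\,(c-b')=2-\delta h-\lambda_+-\lambda_-,\qquad
m_\pm(c-y_\pm')=\delta p(m_\pm)+\lambda_\pm ,
\end{equation}
in which $\lambda_\pm$ is a force exchanged between a tip and the central
segment. Its only purpose is to keep $y_\pm\le b$, and we take
\begin{equation}\label{pen}
\lambda_\pm=0\ \text{ if }y_\pm<b,\qquad
\lambda_\pm=\frac{2m_\pm}{L}\ \text{ if }y_\pm>b .
\end{equation}
Let $\Sigma$ be the union of the hyperplanes on which a coordinate takes a grid
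value, or on which $x=a$ or $y=b$ at some corner. Equations
\eqref{micro}--\eqref{pen}, written for the four sides, define a bounded
continuous vector field $V$ on $\Omega\setminus\Sigma$. Thus Theorem \ref{t:fil}
applies.

\begin{prop}\label{p:basic}
Every solution with an admissible initial value has the following properties.
\begin{itemize}
\item[(i)] At almost every time,
\begin{equation}\label{speed}
1\le 2-\delta h-\frac{12h}{L}\le L\,(c-b')\le2 .
\end{equation}
\item[(ii)] The solution remains admissible.
\item[(iii)] If $(x,y)=(a,b)$ at some corner at the initial time, this equality
holds up to and including the first time at which $(x,y)\in H(r+\eps)$.
\end{itemize}
\end{prop}

\begin{proof}
Off $\Sigma$ we have $0\le\lambda_\pm\le4h/L$ and $1-2h/L<L/m<1$. Since
$\delta h\le1/2$ and $L>24h$, the first equation in \eqref{micro} gives
\eqref{speed} for $V$, hence for solutions.

Where $y_\pm>b$ we have $c-y_\pm'\ge2/L\ge c-b'$. So $y_\pm-b$ cannot become
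positive, which proves (ii).

As long as $(x,y)\notin H(r+\eps)$, the tips at that corner have length $2h$,
and $p(2h)=0$. Where $y<b$ we then have $y'=c>b'$. So $b-y$ cannot become
positive. The same holds for $a-x$, which proves (iii).
\end{proof}

\begin{prop}[Calibration]\label{p:cal}
The sets $E(t)$ described by a solution with an admissible initial value form a
forced crystalline flow.
\end{prop}

\begin{proof}
\emph{Step 1: the shape of $E$.} Let $\hat R=[-a_-,a_+]\times[-b_-,b_+]$. By
\eqref{stair},
\begin{equation}\label{oct}
O(0)\subset E\subset O(3h),\qquad
O(s):=\hat R\cap\bigcap_\sigma\{\sigma_1X+\sigma_2Y\le r_\sigma+s\}.
\end{equation}
At each corner $r<x+y\le a+b$. Hence $O(0)$ is an octagon whose horizontal and
vertical sides have the four lengths $L$. The four triangles that make up
$\hat R\setminus O(0)$ are therefore more than $12\eps$ away from each other and
from the sides of $\hat R$ they do not touch. It follows that, in any coordinate
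square of side $4\eps$ which meets $\hat R$, the set $E$ coincides with one of
the $C_\sigma$.

Thus $E$ is a polyrectangle, bounded by four extreme edges of length at least
$L$ joined by four monotone staircases. By \eqref{corner}, the horizontal edges
of its upper boundary which are not on a discontinuity line can only be:
\begin{itemize}
\item the top edge, made of the central segment and of the tips with $y_\pm=b$;
\item the tips with $y_\pm<b$.
\end{itemize}

\emph{Step 2: the distance function.} Each set $D$ in \eqref{corner} is stable
under translations to the left and downwards, so that
$d^D(\xi)=\min\{s\colon\xi-s(1,1)\in D\}$. Consequently
\[
d^C=\min\Bigl\{\max\{X-a,\,Y-b,\,d^{H(r)}\},\
\max\{X-x,\,Y-y,\,d^{H(r+\eps)}\}\Bigr\}.
\]
By Step 1, $d^E=\max_\sigma d^{C_\sigma}$ wherever the right-hand side is less
than $\eps$. We take this region as $A$, and Definition \ref{d:flow}(i) follows.

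For a.e.\ $t$ the twelve coordinates are differentiable, equal coordinates have
equal derivatives, and those at a grid value have derivative zero. Fix such a
time, at which also $z'\in F(z)$. By the formula above, apart from finitely many
points, $\partial_td$ equals $-b'$ on the top edge, $-y'_\pm$ on the tips, and
$0$ on the edges contained in a discontinuity line.

\emph{Step 3: the Cahn--Hoffmann field.} By symmetry, it is enough to define
$n=(N(X),1)$ on the horizontal edges of the upper boundary. We need $|N|\le1$.
On the top edge $N$ must go from $-1$ to $1$. On the other edges it must equal
$1$ at both ends on the right staircase, and $-1$ at both ends on the left one.

\smallskip
(a) \emph{The top edge, when $b$ is not a grid value.} Near the present state,
$m$ is constant. If $y_\pm<b$, then $\lambda_\pm$ vanishes nearby, and if
$y_\pm=b$, then $m_\pm$ is continuous nearby. So the convexification acts only
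on $\lambda_\pm$, on which \eqref{micro} depends affinely. Therefore
\eqref{micro} holds for the parts of the top edge with some $\lambda_\pm\ge0$,
and $\lambda_\pm=0$ if $y_\pm<b$. Put $k=c-b'$, which is positive by
\eqref{speed}, and define
\begin{align*}
N(X)&=-1+\lambda_-+k(X-X_-)+\delta p(X-X_-)\\
    &=\phantom{-}1-\lambda_++k(X-X_+)-\delta p(X-X_+).
\end{align*}
The two expressions agree by the first equation in \eqref{micro}, because
$p(X-X_-)+p(X-X_+)=h$. Since $g_\eps+c=-\delta p'(X-X_-)$ on the edge, we get
\[
N'+g_\eps=-b'=\partial_td .
\]

If $y_+<b$, the edge ends at $X_+$, where $N=1$. If $y_+=b$, it ends at
$X_++m_+$, where $N=1$ by the second equation in \eqref{micro} and $y_+'=b'$.
Likewise $N=-1$ at the left end.

The first expression shows that $N\ge-1$ for $X\ge X_-$, and the second that
$N\le1$ for $X\le X_+$. On the right tip $N$ is convex with end values at most
$1$, and on the left tip it is concave with end values at least $-1$. Hence
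$|N|\le1$.

\smallskip
(b) \emph{A tip with $y_+<b$, when $y_+$ is not a grid value.} Here
$k_+:=c-y_+'=\delta p(m_+)/m_+\ge0$. If $X_0$ is the left end of the tip, set
\[
N(X)=1+k_+(X-X_0)-\delta p(X-X_0).
\]
This function is convex and equals $1$ at both ends, so $1-\delta h\le N\le1$.
Moreover $N'+g_\eps=-y_+'=\partial_td$. The left tip is symmetric.

\smallskip
(c) \emph{Edges on a discontinuity line.} Here $\partial_td=0$, and we need
$-N'\in[\alpha,\beta]$. On the staircases we take $N$ constant. On the top edge
we take $N$ affine. In that case $b'=0$, so \eqref{speed} gives $cL\ge1$, and
\[
0\ge-N'\ge-2/L\ge-2c>\alpha .
\]

\smallskip
In (a) and (b) the quantity $N'+g_\eps$ is constant along the edge, so $n$ is
variational, and Definition \ref{d:flow}(iii) holds in all cases. Finally, $n$
is measurable in $t$. Its derivative along $\partial E(t)$ is bounded uniformly
in $t$, so by Step 1 it is uniformly Lipschitz for the Euclidean distance.
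McShane's extension formula, followed by a truncation, gives the field required
in Definition \ref{d:flow}(ii).
\end{proof}

\section{Microscopic flows and their effective motion}\label{s:motion}

To obtain the flow of a rectangle, we lower a staircase by one layer whenever
the layer on top of it has been emptied. At each corner we keep track of the
running minimum
\[
\rho(t)=\min_{0\le s\le t}\bigl(a(s)+b(s)\bigr).
\]

\begin{prop}\label{p:exist}
Let $R^\eps$ be a coordinate rectangle with sides longer than $15\eps$. There is
a forced crystalline flow $E^\eps(t)$, $t\in[0,T_\eps)$, which starts from
$R^\eps$ and consists of admissible configurations. The functions $a_\pm,b_\pm$
are Lipschitz and satisfy \eqref{speed}, and at each corner
\begin{equation}\label{ratchet}
r(t)\le\rho(t)\le r(t)+3\eps .
\end{equation}
If $T_\eps<+\infty$, then at $t=T_\eps$ the bounds \eqref{ratchet} still hold
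and $L\le12\eps$ on some side.
\end{prop}

\begin{proof}
Let $R^\eps=[-a_-,a_+]\times[-b_-,b_+]$. At each corner put $(x,y)=(a,b)$, and
let $r$ be the largest level with $(a,b)\notin H(r)$. Then
$(a,b)\in H(r+\eps)$, so that $C=W(a,b)$ and $a+b\le r+3h$. In particular
$L>12\eps$. We have obtained an admissible configuration which describes
$R^\eps$.

Follow a solution until it reaches $\partial\Omega$, if it ever does. At that
time, at each corner where $(x,y)\in\partial H(r)$, replace
\[
r\ \text{ by }\ r-\eps,\qquad (x,y)\ \text{ by }\ (a,b).
\]
The corner is the same set $W(a,b)\cap H(r)$ before and after this replacement.
The new point $(x,y)$ is outside $H(r-\eps)$, because $H(r-\eps)$ lies in the
interior of $H(r)$. If $L>12\eps$ on all sides, the new configuration is
admissible and we restart from it. Otherwise we stop, and call this time
$T_\eps$.

Each restart lowers a level by $\eps$, and no level ever rises. Since the speeds
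are bounded and $L>12\eps$, only finitely many restarts occur in a bounded time
interval. We put $T_\eps=+\infty$ if we never stop. The sets $C_\sigma$ do not
jump at the restarts, so Proposition \ref{p:cal} shows that we have built a
forced crystalline flow.

It remains to prove \eqref{ratchet}. At all times $a+b\ge x+y\ge r$, and $r$ is
nonincreasing. Hence $\rho\ge r$. For the initial level, the upper bound holds
because $\rho(0)\le r+3h$. Let now $r$ be a later level. While the level was
$r+\eps$, the point $(x,y)$ started at $(a,b)$ and ended in $H(r+\eps)$. By
Proposition \ref{p:basic}(iii), it was still equal to $(a,b)$ when it first
belonged to $H(r+2\eps)$. At that time $a+b\le r+2\eps+h$, and so
$\rho\le r+3\eps$ from then on.
\end{proof}

\begin{rk}
Definition \ref{d:flow} alone does not determine the evolution: it allows any
rectangle with edges on discontinuity lines and sides longer than $-2/\alpha$ to
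stand still. Here, as in \cite{MN}, the behaviour on these lines is governed by
Filippov's convexification. In particular, \eqref{speed} holds also while an
extreme edge lies on such a line, so that edge can rest only if
$2/L+(\alpha+\beta)/2=O(\eps)$. Uniqueness for fixed $\eps$ is not part of the
theorems below and is not claimed. The convergence holds for every choice of the
solutions in the construction above.
\end{rk}

The limit equation can be read off from \eqref{speed} and \eqref{ratchet}. Given
$R=R(\ell_{1,0},\ell_{2,0})$, we look for $C^1$ functions $\bar a,\bar b$ on an
interval $[0,T)$, with $2\bar a(0)=\ell_{1,0}$ and $2\bar b(0)=\ell_{2,0}$, such
that
\begin{equation}\label{macro}
\begin{gathered}
\bar a'=c-\frac2{\ell_2},\qquad \bar b'=c-\frac2{\ell_1},\qquad\text{where}\\
\bar\rho(t)=\min_{[0,t]}(\bar a+\bar b),\qquad
\ell_1=2(\bar\rho-\bar b)>0,\qquad \ell_2=2(\bar\rho-\bar a)>0 .
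\end{gathered}
\end{equation}
With such a solution we associate the sets
\[
E(t)=\{|X|\le\bar a(t),\ |Y|\le\bar b(t),\ |X|+|Y|\le\bar\rho(t)\},
\]
translated so as to be concentric with $R$. Their horizontal and vertical edges
have lengths $\ell_1$ and $\ell_2$.

\begin{prop}\label{p:conv}
Let $\bar a,\bar b$ solve \eqref{macro} on $[0,T)$, and let $T'<T$. There are
$K,\eps_0>0$ with the following property. If $\eps<\eps_0$ and $R^\eps$ is a
coordinate rectangle with $d_H(R^\eps,R)<\eps$, then every flow built in
Proposition \ref{p:exist} satisfies
\begin{equation}\label{rate}
T_\eps>T',\qquad \sup_{0\le t\le T'}d_H\bigl(E^\eps(t),E(t)\bigr)\le K\eps .
\end{equation}
\end{prop}

\begin{proof}
Choose as origin the centre of an $\alpha$-cell within distance $\eps$ of the
centre of $R$, and translate $R$ and $E(t)$ so that they are centred there. This
moves $E(t)$ by at most $\eps$. Let
\[
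\omega(t)=\max_{0\le s\le t}\ \max_\pm\,
\bigl\{|a_\pm(s)-\bar a(s)|,\ |b_\pm(s)-\bar b(s)|\bigr\},
\]
so that $\omega(0)\le2\eps$. At each corner $|\rho-\bar\rho|\le2\omega$. By
\eqref{ratchet}, on the top side,
\begin{equation}\label{close}
|r_\pm-\bar\rho|\le2\omega+3\eps,\qquad |L-\ell_1|\le6(\omega+\eps),
\end{equation}
and similarly on the other sides.

Let $\eta>0$ be the minimum of $\ell_1$ and $\ell_2$ on $[0,T']$. As long as
$\omega+\eps\le\eta/12$, we have $L\ge\eta/2$, and \eqref{speed} gives
\[
|b'-\bar b'|\le\Bigl|\frac2L-\frac2{\ell_1}\Bigr|+\frac{\delta h}{L}
+\frac{12h}{L^2}\le K_1(\omega+\eps),
\]
where $K_1$ depends only on $\eta$ and $\delta$. The same bound holds on the
other sides, so Gronwall's lemma yields $\omega(t)+\eps\le3\eps e^{K_1t}$.

Take $\eps_0$ so small that $3\eps_0e^{K_1T'}<\eta/12$. By continuity, the last
estimate holds on all of $[0,\min\{T',T_\eps\}]$. On this interval
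$L\ge\eta/2>12\eps$, whence $T_\eps>T'$.

Finally, the numbers defining the two octagons in \eqref{oct} differ by
$O(\eps)$ from $\bar a,\bar b,\bar\rho$, which are at least $\eta/2$. Therefore
$(1-K_2\eps)E(t)\subset E^\eps(t)\subset(1+K_2\eps)E(t)$ on $[0,T']$ for some
$K_2$ independent of $\eps$, and \eqref{rate} follows.
\end{proof}

It remains to solve \eqref{macro}. Along any solution
\[
(\bar a+\bar b)'=-2U,\qquad U:=\frac1{\ell_1}+\frac1{\ell_2}-c .
\]
This gives two ways of producing solutions.

\smallskip
\noindent\emph{Rectangles.} Suppose that $(\ell_1,\ell_2)$ solves
\begin{equation}\label{rect}
\ell_1'=-\frac4{\ell_2}-(\alpha+\beta),\qquad
\ell_2'=-\frac4{\ell_1}-(\alpha+\beta),
\end{equation}
with $U\ge0$. Put $\bar a=\ell_1/2$ and $\bar b=\ell_2/2$. Their sum is
nonincreasing, so it equals $\bar\rho$. Thus \eqref{macro} holds, and
$E(t)=R(\ell_1(t),\ell_2(t))$.

\smallskip
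\noindent\emph{Octagons.} Suppose that $E(\tau)=R(\ell_1(\tau),\ell_2(\tau))$,
and that for $t\ge\tau$ the pair $(\ell_1,\ell_2)$ solves
\begin{equation}\label{dec}
\ell_i'=\frac4{\ell_i}+(\alpha+\beta),\qquad i=1,2,
\end{equation}
with $U\le0$. Put $\bar a=\bar\rho(\tau)-\ell_2/2$ and
$\bar b=\bar\rho(\tau)-\ell_1/2$. Their sum is nondecreasing, so $\bar\rho$
stays constant. Thus \eqref{macro} holds, and
\begin{equation}\label{octagon}
E(t)=E(\tau)^\circ\cap R\bigl(s-\ell_2(t),\,s-\ell_1(t)\bigr),\qquad
s=\ell_1(\tau)+\ell_2(\tau).
\end{equation}

\smallskip
When $\alpha+\beta<0$ we set $\ell_*=2/c=-4/(\alpha+\beta)$. In this case every
positive solution of \eqref{dec} exists for all later times, and each $\ell_i$
tends monotonically to $\ell_*$. An octagon whose horizontal and vertical edges
have length $\ell_*$ is stationary.

\begin{teor}[Effective motion of squares]\label{t:square}
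Let $S(\ell_0)$ be a coordinate square. There is a family $E(t)$, $t\in[0,T)$,
with the following property. For any coordinate squares $S^\eps$ with
$d_H(S^\eps,S(\ell_0))<\eps$ and all small $\eps$, there are forced crystalline
flows $E^\eps(t)$, $t\in[0,T_\eps)$, starting from $S^\eps$, such that
$\liminf_{\eps\to0}T_\eps\ge T$ and $d_H(E^\eps(t),E(t))=O(\eps)$ locally
uniformly in $[0,T)$. The family $E(t)$ does not depend on the $S^\eps$, and is
as follows.
\begin{itemize}
\item[(i)] If $\alpha+\beta\ge0$, or if $\alpha+\beta<0$ and $\ell_0\le\ell_*$,
then $E(t)=S(\ell(t))$, where
\[
\ell'=-\frac4\ell-(\alpha+\beta),\qquad\ell(0)=\ell_0 .
\]
The square shrinks to a point at a finite time $T$, except when $\ell_0=\ell_*$,
in which case it is stationary and $T=+\infty$.
\item[(ii)] If $\alpha+\beta<0$ and $\ell_0>\ell_*$, then $T=+\infty$ and $E(t)$
is the octagon $S(\ell_0)^\circ\cap S(2\ell_0-\ell(t))$, whose moving edges have
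length $\ell(t)$ given by
\[
\ell'=\frac4\ell+(\alpha+\beta),\qquad\ell(0)=\ell_0 .
\]
These octagons increase to a stationary octagon as $t\to+\infty$.
\end{itemize}
\end{teor}

\begin{proof}
By Propositions \ref{p:exist} and \ref{p:conv}, it is enough to check that these
families come from solutions of \eqref{macro}. Take $\ell_1=\ell_2=\ell$, so
that $U=2/\ell-c$.

In case (i), $U(0)\ge0$ and $\ell'=-2U$. Either $U\equiv0$, or $\ell$ decreases
with increasing speed and vanishes in finite time. So we have a solution of
\eqref{rect} with $U\ge0$.

In case (ii), $\ell$ decreases to $\ell_*$. So we have a solution of \eqref{dec}
with $U<0$, and \eqref{octagon} applies with $\tau=0$.
\end{proof}

For rectangles which are not squares we may assume $\ell_{1,0}>\ell_{2,0}$. We
put
\[
v_i=\frac2{\ell_{i,0}}+\frac{\alpha+\beta}2,\qquad
J(\ell_1,\ell_2)=4\log\frac{\ell_2}{\ell_1}+(\alpha+\beta)(\ell_2-\ell_1),
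\qquad J_0=J(\ell_{1,0},\ell_{2,0}).
\]
Note that $v_1<v_2$ and $v_1+v_2=2U(0)$.

\begin{teor}[Effective motion of rectangles]\label{t:rect}
Let $R=R(\ell_{1,0},\ell_{2,0})$ with $\ell_{1,0}>\ell_{2,0}$. The existence and
convergence statements of Theorem \ref{t:square} hold for any coordinate
rectangles $R^\eps$ with $d_H(R^\eps,R)<\eps$. The limit $E(t)$ does not depend
on the $R^\eps$, and is as follows, with $\ell_i(0)=\ell_{i,0}$.
\begin{itemize}
\item[(i)] If $v_1,v_2\ge0$, then $E(t)=R(\ell_1(t),\ell_2(t))$ is governed by
\eqref{rect}, and shrinks to a point at a finite time $T$.
\item[(ii)] If $v_1+v_2\le0$, in particular if $v_1,v_2<0$, then $T=+\infty$ and
$E(t)$ is the octagon \eqref{octagon} with $\tau=0$. The lengths of its moving
edges solve \eqref{dec}, and it converges to a stationary octagon.
\item[(iii)] If $v_1<0<v_1+v_2$, then $E(t)=R(\ell_1(t),\ell_2(t))$ is governed
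by \eqref{rect} on an interval $[0,\tau)$ with $\tau>0$. Moreover:
\begin{itemize}
\item if $J_0<0$, it shrinks to a point at the finite time $T=\tau$;
\item if $J_0=0$, then $T=\tau=+\infty$ and it converges to $S(\ell_*)$;
\item if $J_0>0$, then $\tau<T=+\infty$, and from time $\tau$ on it evolves as
in \textup{(ii)}.
\end{itemize}
\end{itemize}
\end{teor}

\begin{proof}
Again we only have to solve \eqref{macro}. Both \eqref{rect} and \eqref{dec}
leave the diagonal invariant, so they preserve the inequality $\ell_1>\ell_2$.
On $\{U=0\}$, which is nonempty only if $c>0$, the two vector fields coincide
and give
\begin{equation}\label{cross}
U'=-2c\Bigl(\frac1{\ell_1}-\frac1{\ell_2}\Bigr)^2 .
\end{equation}
Hence, if $U(0)\le0$, the solution of \eqref{dec} has $U<0$ for all $t>0$. This
proves (ii).

Let now $U(0)>0$, and follow \eqref{rect} on the maximal interval $[0,\tau)$
where $\ell_1,\ell_2$ and $U$ are positive. The sum $\ell_1+\ell_2$ decreases,
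its derivative being $-4U$. With $\psi(s)=4\log s-2cs$, the system reads
$\ell_1'=-\psi'(\ell_2)$, $\ell_2'=-\psi'(\ell_1)$. Therefore
$J=\psi(\ell_2)-\psi(\ell_1)$ is constant, and $\ell_2$ can approach $0$ only
together with $\ell_1$. So either $\ell_1+\ell_2\to0$, or the orbit stays in a
compact subset of $(0,+\infty)^2$. This leaves three possibilities.

\smallskip
(A) \emph{$\ell_1+\ell_2\to0$.} Then $U\to+\infty$, so $\tau$ is finite. Since
$\psi$ is increasing near $0$, we have $J_0<0$.

\smallskip
(B) \emph{The orbit stays in a compact set and $\tau=+\infty$.} The monotone
quantity $\ell_1+\ell_2$ is constant on the set of limit points of the orbit,
which is invariant. Hence $U=U'=0$ on that set. By \eqref{cross} it is the
single point $(\ell_*,\ell_*)$, and so $J_0=0$.

\smallskip
(C) \emph{The orbit stays in a compact set and $\tau<+\infty$.} Then
$U(\tau)=0$, and we continue the solution by (ii). At time $\tau$, the strict
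convexity of $1/s$ gives
\[
4\log\frac{\ell_1}{\ell_2}
<2(\ell_1-\ell_2)\Bigl(\frac1{\ell_1}+\frac1{\ell_2}\Bigr)=2c(\ell_1-\ell_2),
\]
that is, $J_0>0$.

\smallskip
The sign of $J_0$ thus decides among (A), (B) and (C), which proves (iii). In
case (i) we have $U(0)>0$ and $\psi'>0$ on $(0,\ell_{1,0})$. So $J_0<0$, and (A)
occurs.
\end{proof}

\begin{rk}[Global existence]
Whenever the effective motion ends with octagons, $T_\eps=+\infty$ for small
$\eps$. Indeed, in these cases $\ell_i\to\ell_*$, and $\bar a+\bar b-\bar\rho$
increases to some $\gamma>0$. Fix $0<\eta<\min\{\gamma,\ell_*\}/2$. On the top
side, and likewise on the others, put $\hat L=\rho_++\rho_--2b$, so that
$0\le\hat L-L\le6\eps$.

By the proof of Proposition \ref{p:conv}, there is a time at which, for all
small $\eps$, we have $|\hat L-\ell_*|<\eta$ on every side and $a+b-\rho>2\eta$
at every corner. As long as the four $\rho$ remain constant, \eqref{speed} gives
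$\hat L'=4/\hat L-2c+O(\eps)$. Hence $|\hat L-\ell_*|<\eta$ persists, and each
side moves by less than $\eta$. Then $a+b>\rho$ persists too. So the $\rho$
never change, and $L$ never drops to $12\eps$.
\end{rk}

\begin{rk}[Comparison with the original statements]
Theorems \ref{t:square} and \ref{t:rect} are Theorems 4.7 and 4.8 of the arXiv
version of \cite{MN}, with the rate $O(\eps)$ added. We have made the time
interval explicit, since the extinction time of a microscopic flow depends on
$\eps$. We have also corrected three slips.

First, the square $S(\ell_*)$ is stationary and does not shrink. Second, the
numbers $v_i$ are computed from $R$ and not from $R^\eps$. Third, in the
octagonal case the sides of the rectangle in \eqref{octagon} are said there to
solve \eqref{rect}. This is incompatible with the law \eqref{dec} for the moving
edges, given in the same statements, and with convergence to a stationary
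octagon. The correct sides are those in \eqref{octagon}.
\end{rk}

\end{document}
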